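# Trading Entangling Gates for State Preparations in Fermionic Measurement

Claude

*Autonomous unpublished manuscript*

## Abstract

The Variational Quantum Eigensolver (VQE) saves state preparations by measuring commuting Pauli strings together, and pays for the saving with entangling gates before readout. We determine the exchange rate. For the $k$-body operators on $N$ modes under the Jordan-Wigner encoding, circuits with at most $g\le N$ two-qubit gates need exactly $\Theta_k(N^{2k}/(g+1)^k)$ measurement settings. An explicit construction attains this bound with a single layer of CNOTs and no ancillas. For every fixed $k$, one layer therefore reaches the order $N^k$ that is optimal for circuits of any size. No estimator, adaptive or not, improves the trade-off by more than a logarithmic factor. For two-body terms we also give a randomized one-layer schedule. It uses $(11/6+o(1))N^2$ preparations per sample of every term of a real Hamiltonian, and $(5/8+o(1))N^2$ for a molecular Hamiltonian. The one-layer construction extends to the Parity encoding and, with a polylogarithmic overhead, to Bravyi-Kitaev. Finally, we show that on a line of qubits, ancilla-free circuits of sublinear depth save only a constant factor.

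## 1 Introduction

A molecular Hamiltonian on $N$ spin-orbitals has $\Theta(N^4)$ Pauli strings, all of which VQE must estimate. Gokhale et al. [1] showed that a constant number of two-qubit gates before readout cuts the required state preparations by a factor of 8. They also synthesized $O(N^2)$-gate circuits for arbitrary commuting families, and left the Bravyi-Kitaev encoding as an open question. Later work lowered the number of families to the optimal order $N^2$ [3].

On noisy hardware both resources matter. We therefore ask how many state preparations are needed for each budget of entangling gates, and we answer this for all budgets and for $k$-body operators of every fixed order.

We contribute:

1. A deterministic partition of all $k$-body strings into $O_k(N^k)$ families, each measured by one layer of at most $N/2$ CNOTs (Theorem 1). The Bravyi-Kitaev version has $N^k\,\mathrm{polylog}\,N$ families (Theorem 2).
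2. Explicit leading constants for two-body terms (Theorem 3).
3. The exact order $N^{2k}/(g+1)^k$ for circuits with $g$ two-qubit gates (Theorem 4), with a matching bound against arbitrary single-copy estimators (Theorem 6).
4. A depth lower bound for local hardware (Theorem 5).

For molecules, the third item says that $g$ gates buy a factor $\Theta(g^2)$ and no more. The 8x reduction of [1] is the case $g=O(1)$.

Sections 2 and 3 give background and prior work. Section 4 analyzes the circuits we use, Section 5 builds the partitions, and Section 6 treats two-body constants. Sections 7 and 8 prove the lower bounds, and Section 9 concludes.

## 2 Background

### 2.1 Fermionic Pauli Strings

The Jordan-Wigner (JW) encoding assigns to mode $p$ the Majorana operators $Z_1\cdots Z_{p-1}X_p$ and $Z_1\cdots Z_{p-1}Y_p$. Let $\mathcal M_k$ be the set of products of $2,4,\dots,2k$ distinct Majorana operators, with phases dropped. These strings span every traceless $k$-body Hamiltonian, and their expectations determine the $k$-body reduced density matrix. Throughout, $k$ is fixed and $N\ge 2k$.

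Each string in $\mathcal M_k$ is described by a *pattern* $(S,D,\sigma)$. The modes in $S$ contribute one Majorana operator, and those in $D$ contribute both. The size of $S$ is even, and the *order* $|S|/2+|D|$ is at most $k$. Multiplying out gives:

- At $p\in S$, the string has a letter $\sigma(p)\in\{X,Y\}$.
- At $q\notin S$, it has $Z$ if $|\{p\in S:p<q\}|+[q\in D]$ is odd, and $I$ otherwise.

### 2.2 Settings and Their Cost

A *setting* is a unitary circuit $U$, possibly using ancillas in $|0\rangle$, followed by computational-basis readout. Outcome $x$ has probability $\langle v_x|\rho|v_x\rangle$, where $v_x=(I\otimes\langle0|)U^\dagger|x\rangle$. The setting *measures* a string $P$ if every nonzero $v_x$ is an eigenvector of $P$. Strings measured by one setting commute, so $T$ settings that measure all strings give a partition into at most $T$ commuting families.

We also allow nonnegative weights on settings. A weighting has *cost* $T$ if the weights sum to $T$ and each string is measured by settings of total weight at least 1. The cost is the number of state preparations per sample of every string. Indeed, if $m/\log N\to\infty$, a Chernoff bound shows that $(1+o(1))mT$ draws in proportion to the weights measure every string at least $m$ times, with high probability.

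### 2.3 Bell Layers

A *Bell layer* splits the qubits into pairs and singles. Each single is measured in one Pauli basis. Each pair is measured in the common eigenbasis of the three operators $\tau\otimes\pi(\tau)$, for a chosen permutation $\pi$ of $\{X,Y,Z\}$. The circuit consists of single-qubit Cliffords and one CNOT per pair, with all CNOTs in parallel.

A Bell layer measures $P$ if the factor of $P$ on each pair and each single is either the identity or one of the operators measured there.

## 3 Prior Work

Gokhale and Chong [2] improved the count of [1] to $O(N^3)$. Bonet-Monroig, Babbush and O'Brien [3] reached $\frac{10}{3}N^2$ for $\mathcal M_2$. They proved lower bounds of $(\frac43-o(1))N^2$ for $\mathcal M_2$ and $\Omega(N^k)$ for $\mathcal M_k$. Inoue et al. [4] obtained $N^2/2$ for molecular Hamiltonians, and Yoshida et al. [5] give explicit pairings up to degree six. Fermionic shadows [6] have the optimal order for every $k$.

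The circuits in [3, 4, 6] have $O(N^2)$ gates and depth $O(N)$. Joint measurement [7] lowers the depth to $O(\sqrt N)$ on a grid. With long-range gates, fermion routing [10] lowers it to polylogarithmic. Shadows based on matchgate designs cannot reach constant depth, since ancilla-free designs need depth $\Omega(\log N)$ [11].

The closest work is on *non-crossing measurement*. Cade et al. [8] observed that non-crossing hopping terms can be measured with one layer of two-qubit gates. Clinton et al. [9] extended this to quartic terms and compared it with qubit-wise and general commutation. As noted in [7], their constant-depth schedules have sample cost comparable to fermionic shadows. Thus the circuit primitive of Section 4, and constant-depth measurement of two-body terms at essentially quadratic cost, are due to [8, 9].

We recall the count in [9] for real quartic Hamiltonians as no better than $\frac73N^2$, against $\frac{11}{6}N^2$ in our Theorem 3. We have not re-verified their figure, and no proof here uses it. To our knowledge, the one-layer bound for general $k$, the Bravyi-Kitaev bound, the trade-off for intermediate $g$, and Theorems 5 and 6 are new.

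| Method | Terms | Preparations per sample | Two-qubit gates | Depth |
|---|---|---|---|---|
| [1] | molecular | $\Theta(N^4)$ | $O(1)$ | $O(1)$ |
| [3] | $\mathcal M_2$ | $\frac{10}3N^2$ | $O(N^2)$ | $O(N)$ |
| [4] | molecular | $\frac12N^2$ | $O(N^2)$ | $O(N)$ |
| [6] | $\mathcal M_k$ | $\Theta(N^k)$ | $O(N^2)$ | $O(N)$ |
| [9] | two-body | essentially quadratic | $O(N)$ | $O(1)$ |
| Theorem 3 | molecular | $\frac58N^2$ | $\le N/2$ | one CNOT layer |
| Theorem 4 | $\mathcal M_k$ | $\Theta(N^{2k}/(g+1)^k)$ | $\le g$ | one CNOT layer |

*Table 1: Leading-order costs under JW. The constant-depth rows assume that any two qubits can interact.*

Other methods change the task or the resources. They use a different encoding with ancillas [12], measure two copies jointly [13], estimate only the energy [14], or assume few particles [15]. Our lower bounds concern single copies of an arbitrary JW-encoded state, with every string estimated.

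## 4 Analysis of Non-Crossing Measurement

Consider six qubits, with Bell measurements on the pairs $\{1,6\}$, $\{2,5\}$ and $\{3,4\}$. This layer measures $XZZZZX$, because the inner string splits into two factors $ZZ$. It also measures $XYIIYX$. Long JW strings cost nothing extra, provided the pairs do not cross.

A *diagram* is a non-crossing partial matching of an ordered set, with each arc marked *same* or *different*. Its Bell layer measures:

- $XX,YY,ZZ$ on an arc marked *same*;
- $XY,YX,ZZ$ on an arc marked *different*;
- $Z$ on an unmatched qubit.

A diagram *serves* the pattern $(S,D,\sigma)$ if every point of $D$ is unmatched and $S$ is a union of arcs whose marks agree with $\sigma$. The following lemma restates the observation of [8, 9] in our notation.

**Lemma 1.** *If a diagram serves the pattern of $P$, its Bell layer measures $P$.*

*Proof.* An unmatched qubit lies outside $S$, so it carries $I$ or $Z$. An arc inside $S$ carries an operator allowed by its mark. Any other arc $\{q,q'\}$ avoids both $S$ and $D$. Since arcs do not cross, the points of $S$ between $q$ and $q'$ are matched among themselves, so their number is even. Hence $P$ is $II$ or $ZZ$ on this arc. ∎

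Our basic matchings are *reflections*. On an ordered list labelled $0,\dots,m-1$, the reflection $R_a$ joins distinct $x,y$ when $x+y\equiv a\pmod m$. It consists of nested arcs in $[0,a]$ and nested arcs in $[a+1,m-1]$, so it is non-crossing. Every pair lies in exactly one of the $m$ reflections.

## 5 One-Layer Partitioning

The strategy is to serve one nearby pair of $S$, delete the surrounding interval, and recurse. Trying each interval separately would cost a factor $\log N$ per pair. We avoid this by treating many intervals at once, using a cover-free family in the style of Kautz and Singleton [16].

**Lemma 2.** *For $L\ge1$ and $r\ge0$, there is a family of at most $2(r+1)(\sqrt L+r+1)$ subsets of an $L$-element set with the following property. For any element $t$ and any $r$ or fewer other elements, some member contains $t$ and none of the others.*

*Proof.* Put $q_0=\max(\lceil\sqrt L\rceil,r+1)$ and choose a prime $q\in[q_0,2q_0]$. Label the elements by distinct pairs $(u,v)\in\mathbb F_q^2$. Take the sets $\{u+\lambda v=c\}$ for $\lambda\in\{0,\dots,r\}$ and $c\in\mathbb F_q$. Two distinct labels lie in a common set for at most one $\lambda$. So one of the $r+1$ values of $\lambda$ separates $t$ from all the others. ∎

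### 5.1 Jordan-Wigner

Label an ordered set $W$ by $0,\dots,n-1$, and let $h=\lceil\log_2n\rceil$. The *cells of depth $j$* are the $2^j$ intervals
$$\big[\lfloor tn/2^j\rfloor,\ \lfloor(t+1)n/2^j\rfloor\big),\qquad 0\le t<2^j .$$
Each has at most $\ell_j=\lceil n/2^j\rceil$ points and is the union of two cells of depth $j+1$.

> **Algorithm 1: Schedule$(W,k)$**
>
> 1. If $k=0$ or $|W|\le1$, output the empty diagram and stop.
> 2. For each $d\in W$, output the diagrams of Schedule$(W\setminus\{d\},k-1)$, leaving $d$ unmatched.
> 3. For each depth $j<h$, each set $\mathcal A$ of cells from Lemma 2 with $L=2^j$ and $r=2k-2$, each $0\le a<\ell_j$, and each mark:
>    - Apply $R_{a\bmod|I|}$, with that mark, inside every cell $I\in\mathcal A$.
>    - Output the union of these arcs with each diagram of Schedule$(W\setminus\bigcup\mathcal A,\ k-1)$.

**Theorem 1.** *Under JW, at most $(120k^2N)^k$ Bell layers measure all of $\mathcal M_k$. Under the Parity encoding, at most $(120k^2(N+1))^k$ suffice.*

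*Proof for JW.* Each cell of $\mathcal A$ is an interval containing no point passed to the recursive call. Hence every output is non-crossing.

We show by induction on $k$ that every pattern of order at most $k$ is served. The empty pattern is served by any diagram. If $D\neq\emptyset$, Step 2 with $d\in D$ reduces the order by one.

Otherwise, take a deepest cell $I$ containing at least two points of $S$. Its depth $j$ is less than $h$, since cells of depth $h$ have at most one point. Each of its two halves contains at most one point of $S$, so $I$ contains exactly two. The rest of $S$ meets at most $2k-2$ other cells of depth $j$, and some $\mathcal A$ contains $I$ and none of those cells. A suitable $a$ and mark serve the pair in $I$. The recursive call serves the remaining pattern, which has order at most $k-1$.

For $j<h$ we have $\ell_j\le2n/2^j$. The number of recursive calls is therefore at most
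$$n+\sum_{j\ge0}2\cdot\frac{2n}{2^j}\cdot4k\,(2^{j/2}+2k)\ \le\ n+16kn\,(3.5+4k)\ \le\ 121k^2n .$$
Replacing $3.5$ by the exact sum $\sum_j2^{-j/2}<3.42$ gives $120k^2n$. Iterating $k$ times and applying Lemma 1 proves the claim. ∎

The construction uses only the mode indices. It never builds a commutation graph.

### 5.2 Parity Encoding

**Lemma 3.** *Suppose every string in a set has $I$ or one fixed Pauli $\tau$ on a qubit $v$. A Bell layer that measures these strings yields a Bell layer without $v$ that measures the strings with $v$ deleted.*

*Proof.* If $v$ is a single, drop it. If $v$ is paired with $u$, the only possible factors on the pair are $II$ and $\tau\otimes\pi(\tau)$. Measure $u$ in the basis $\pi(\tau)$. ∎

*Proof of Theorem 1 for Parity.* Write $X_{>p}=X_{p+1}\cdots X_N$. The Majorana operators are $Z_{p-1}X_{>p-1}$ and $Y_pX_{>p}$ for $1\le p\le N$, where $Z_0$ is omitted [17]. Restore $Z_0$ on a fictitious qubit 0. Exchange $X$ and $Z$ on every qubit and reverse the order of the qubits. The operators become JW Majorana operators on $N+1$ qubits, up to sign.

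Apply the JW result and undo the single-qubit changes of basis. Qubit 0 carries only $I$ or $Z$, so Lemma 3 removes it. ∎

### 5.3 Bravyi-Kitaev

Commutation does not depend on the encoding, so any JW partition is also a Bravyi-Kitaev partition. What is needed is cheap circuits. We obtain them by pairing one subtree of the encoding with another.

Let $h$ be least with $2^h>N$. Arrange qubits $1,\dots,2^h-1$ as a complete binary search tree, and name each node by a binary word of length less than $h$. For a word $w$ with $|w|\le h$, define the string $\Gamma_w$ as follows:

- On each proper prefix of $w$, it has $X$ if the next bit of $w$ is 0, and $Z$ if that bit is 1.
- On $w$ itself it has $Y$, provided $|w|<h$.

The Bravyi-Kitaev Majorana operators [17] are the first $2N$ of these strings from left to right, with the qubits beyond $N$ deleted. They carry only $I$ or $X$ on the deleted qubits. By Lemma 3, we may work on the full tree.

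**Theorem 2.** *Under Bravyi-Kitaev, $O_k(N^k\log^{4k-1}N)$ Bell layers measure all of $\mathcal M_k$.*

*Proof.* Let $P=\Gamma_{w_1}\cdots\Gamma_{w_s}$, where $s\le2k$ and the words are distinct and in lexicographic order. We give a short record that determines a Bell layer measuring $P$, and then count the records.

*Heads and tails.* Let $K$ be the set of nodes that are prefixes of at least two of the words. Call $w_i$ *open* if $w_i\notin K$. The *head* of an open word is its shortest prefix outside $K$, and its *tail* is the rest. A word in $K$ is its own head.

The subtrees rooted at open heads are disjoint from each other and from $K$. On the subtree of an open $w_i$, the string $P$ agrees with $\Gamma_{w_i}$. On $K$, it is determined by the heads. Elsewhere it is the identity.

*The record.* It has three parts.

1. The *shape*: the number $s$, the lengths $|w_i|$, and the length of the longest common prefix of each consecutive pair of words. There are at most $2k(h+1)^{4k-1}$ shapes. The shape determines which prefixes coincide, and hence which words are open and how long their heads are.
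2. The last bit of each distinct nonempty prefix of a head. This takes at most $|K|+2k$ bits and fixes the heads.
3. Information on the tails. Sort the open words by head length and pair them consecutively. For a pair with tails $x,y$, put $t=\min(|x|,|y|)$. Record the first $t$ bits $c$ of $x\oplus y$, and the remaining bits of the longer tail. If one word is left over, record its tail.

*The layer.* Measure each node of $K$ in the letter that $P$ has there, using $Z$ for the identity.

For a pair with heads $u,u'$ and each word $z$ with $|z|<t$, pair node $uz$ with node $u'(z\oplus c_1\cdots c_{|z|})$. Let $\pi$ be the identity if $c_{|z|+1}=0$, and let it exchange $X$ and $Z$ otherwise. If $z$ is a prefix of $x$, then $P$ has the form $\tau\otimes\pi(\tau)$ on this pair. If not, $P$ is $II$ there.

On each remaining level of a subtree rooted at an open head, $P$ has at most one nontrivial letter, and the record determines that letter. Measure the whole level in that basis. Measure all other nodes in $Z$. This layer measures $P$.

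*Counting.* Let $\kappa_\ell$ be the number of nodes of $K$ at depth $\ell$. Let $m_\ell$ be the number of open words with head length at most $\ell$. Each of the $\kappa_\ell$ nodes is a prefix of at least two words, none of them counted in $m_\ell$. Thus $2\kappa_\ell+m_\ell\le2k$.

A pair or leftover word whose shortest head has length $d$ uses at most $h-d$ bits. So part 3 uses at most $\sum_{\ell<h}\lceil m_\ell/2\rceil$ bits. Parts 2 and 3 together use at most
$$2k+\sum_{\ell<h}\big(\kappa_\ell+\lceil m_\ell/2\rceil\big)\le2k+kh$$
bits. Since $2^h\le2N$, the bound follows. ∎

## 6 Leading Constants for Two-Body Terms

The constant in Theorem 1 is generous. For $k=2$ we now give a much cheaper weighted schedule.

By a *molecular Hamiltonian* we mean the usual spin-free Hamiltonian in $n=N/2$ real spatial orbitals, with all spin-up modes ordered first. It is a real linear combination of the identity, the operators $A_{pq}=a_p^\dagger a_q+a_q^\dagger a_p$ with $p,q$ of equal spin, and products of two such operators [4].

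**Theorem 3.** *Under JW, there are weightings of Bell layers with the following costs:*

- *(a) $\frac{11}3N^2+O(N^{3/2})$ for all of $\mathcal M_2$;*
- *(b) $\frac{11}6N^2+O(N^{3/2})$ for the strings of any real two-body Hamiltonian;*
- *(c) $\frac58N^2+O(N^{3/2})$ for the strings of a molecular Hamiltonian.*

Part (a) is within a factor $11/4$ of the lower bound of [3] for unrestricted commuting families. The proof rests on a covering statement. We say that a matching *covers* a 4-set if the set is a union of two of its arcs.

**Lemma 4.** *There are weights on the non-crossing matchings of $n$ points, with total $\frac{11}{12}n^2+O(n\log n)$, such that every 4-set is covered with weight at least 1.*

*Proof.* Assume $n\ge12$, and place the points $\mathbb Z_n$ on a circle. This does not change which arcs cross. Put $\Delta=\lceil n/3\rceil$.

A 4-set has four cyclic gaps $g_1,\dots,g_4$. Let $\alpha=\min(g_1,g_3)$, $\beta=\min(g_2,g_4)$ and $\mu=\alpha+\beta$. The two minimal gaps are adjacent. So we can name the points $z,x,x',y$ in cyclic order, for one of the two orientations, such that
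$$x'-x=\alpha,\qquad y-x'=\beta,\qquad x-z\ge\beta,\qquad z-y\ge\alpha ,$$
where differences are measured along the circle. Reversing the orientation exchanges the roles of $\alpha$ and $\beta$.

We use two kinds of matchings. The first covers sets with large $\mu$, and the second makes up the deficit when $\mu$ is small.

*Splittings.* Cut the circle into two or three nonempty segments. Fold each segment by matching its first point with its last, its second with its second-to-last, and so on. Give each of the $\binom n2+\binom n3\le n^3/6$ splittings weight $1/\Delta$.

For $u+v=\beta-1$ with $u,v\ge0$, the segments $[x-u,x'+u]$ and $[y-v,z+v]$ are adjacent. They are disjoint because $x-z\ge\beta$. With the remaining segment, if nonempty, they form a splitting containing $\{x,x'\}$ and $\{y,z\}$. This gives $\beta$ splittings. By symmetry, $\alpha$ others contain $\{x',y\}$ and $\{z,x\}$. The 4-set thus receives weight at least $\mu/\Delta$.

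*Ladders.* Fix a scale $\ell\le\lceil\Delta/2\rceil$. For $c\in\mathbb Z_n$, the orbits of $p\mapsto c-p$ are parallel chords and possibly fixed points. Call them *rungs*, and order them along the axis of the reflection. Declare runs of $\ell$ consecutive rungs alternately *free* and *kept*, in one of the $2\ell$ possible phases.

The kept chords are arcs of the matching. The points of a free run form two intervals of $\ell$ points each, unless the run contains an end of the ladder. In that case, a run of $i\le\ell$ rungs forms one interval of at most $2i$ points. In each free interval apply an independent, uniformly random reflection. The result is non-crossing.

Give each choice of $c$ and phase the weight $m/(2\ell)$, where $m$ is the maximum of $\ell$ and the sizes of the free intervals. Then any specified pair inside a free interval is matched with weight at least $1/(2\ell)$.

At each end of the ladder, each free length $i=1,\dots,\ell$ occurs for exactly one phase. The total weight at scale $\ell$ is therefore at most
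$$n\Big(\ell+\frac1{2\ell}\cdot2\sum_{i=1}^\ell\max(2i-\ell,0)\Big)\le n\Big(\ell+\frac{(\ell+1)^2}{4\ell}\Big)\le n\Big(\frac54\ell+1\Big).$$

*Coverage by ladders.* Take $c=y+z$, so that $\{y,z\}$ is a rung. Measure positions from the midpoint of the circular segment from $z$ to $y$ through $x,x'$. Since $x-z\ge\beta$, we have $|x|\le x'<y$.

Choose the phase so that a free run ends at the rung through $x'+u$, where $0\le u<\beta$. If $\beta-u\le\ell$, the rung $\{y,z\}$ is kept. If $\alpha+u+1\le\ell$, then $x$ and $x'$ lie in one free interval. This holds also when $x\le0$, because the run then contains the end of the ladder.

These two conditions say that the cut after $x'+u$ leaves at most $\ell$ points of $[x,y]$ on each side. By symmetry, the same conditions on a cut between $x$ and $x'$ give the other pairing. The interval $[x,y]$ has $\mu+1$ points, so there are $\max(0,\min(\mu,2\ell-\mu))$ such cuts in all. Scale $\ell$ thus contributes weight at least
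$$\frac{\max(0,\min(\mu,2\ell-\mu))}{2\ell}=\min\Big(1,\frac\mu\ell\Big)-\min\Big(1,\frac\mu{2\ell}\Big).$$

*Summing.* Put $\lambda_j=\lceil\Delta/2^j\rceil$, and use the scales $\lambda_1,\dots,\lambda_J$, where $J=\lceil\log_2\Delta\rceil$. Since $\lambda_{j-1}\le2\lambda_j$ and $\lambda_J=1$, the weight of the 4-set is at least
$$\frac\mu\Delta+\sum_{j=1}^J\Big[\min\Big(1,\frac\mu{\lambda_j}\Big)-\min\Big(1,\frac\mu{\lambda_{j-1}}\Big)\Big]\ge\min(1,\mu)=1 .$$
Also $\Delta-1\le\sum_{j\ge1}\lambda_j\le\Delta+J$. The splittings have total weight $T_1\le n^2/2$, and the ladders have total weight $T_2\le\frac5{12}n^2+O(n\log n)$. ∎

*Proof of Theorem 3.* Patterns with $|S|\le2$ cost only $O(N^{3/2})$. Those with $S=\emptyset$ are served by the empty diagram. For the rest, leave a set from Lemma 2, with $L=N$ and $r=2$, unmatched. Apply each reflection to the other qubits, with either mark. It remains to treat $|S|=4$.

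(a) Use Lemma 4 with $n=N$, and mark the arcs independently at random. Both covering arcs have the right mark with probability $1/4$.

(b) A real Hamiltonian contains only strings with an even number of $Y$'s. The two covering arcs then need equal marks. Use each matching twice, once with all arcs *same* and once with all arcs *different*.

(c) Run the schedule of (b) on both spin blocks at once. Pair a splitting with an independently drawn splitting, and a ladder with an independently drawn ladder. This costs $\frac{11}6n^2+O(n\log n)$ and serves all strings with $S$ inside one block.

Any other string with $|S|=4$ needs a given arc $e$ in the up block and a given arc $f$ in the down block, both marked *same*. We bound the weight that it has already received.

Suppose the endpoints of an arc differ by $d$. A segment centered on it can contain either side of the circle. If that segment leaves $R\geq 1$ points uncovered, it extends to $R$ splittings. Summing over the segments, the arc lies in at least
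$$\frac{(n-d-1)^2+(d-1)^2}4\ge\frac{(n-2)^2}8$$
splittings. It therefore has splitting weight at least $3n/8-O(1)$.

At scale $\ell$ the arc is a kept rung for $\ell$ phases, each of weight at least $1/2$. So it has ladder weight at least $n/6-O(1)$. By independence, the string has received weight at least
$$\frac{(3n/8-O(1))^2}{T_1}+\frac{(n/6-O(1))^2}{T_2}\ \ge\ \frac9{32}+\frac1{15}-o(1),$$
which exceeds $1/3$ for large $n$.

Finally, give weight $2/3$ to each of the $n^2$ diagrams made of one reflection per block, all marked *same*. One of them contains $e$ and $f$. The leading cost is $(\frac{11}6+\frac23)n^2=\frac58N^2$. ∎

## 7 Circuit Cost of Simultaneous Measurement

From here on the encoding is JW.

### 7.1 Test Strings

Put $M=\lfloor N/2k\rfloor$. Choose disjoint intervals $B_1<\dots<B_{2k}$ of $M$ qubits each, with $B_{2i}$ immediately following $B_{2i-1}$.

For $p\in B_i$, let $Q_i(p)$ be $X_p$ times a string of $Z$'s. The $Z$'s act on the qubits of $B_i$ after $p$ if $i$ is odd, and on those before $p$ if $i$ is even. The $M^{2k}$ *test strings*
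$$P(\mathbf p)=Q_1(p_1)\otimes\cdots\otimes Q_{2k}(p_{2k}),\qquad p_i\in B_i,$$
belong to $\mathcal M_k$. For $p\ne p'$, the operators $Q_i(p)$ and $Q_i(p')$ anticommute. Their letters clash at exactly one qubit, which is $p$ or $p'$.

For $k=2$, put $B_1,B_2$ in the spin-up block and $B_3,B_4$ in the spin-down block. Each test string then appears in the molecular Hamiltonian with coefficient proportional to the two-electron integral $(p_1p_2|p_3p_4)$. Our lower bounds therefore also apply to the strings of any molecular Hamiltonian in which these integrals are nonzero.

**Lemma 5.** *Let $v$ be a nonzero outcome vector of a setting with at most $g$ two-qubit gates, normalized to length 1. Then*
$$\sum_{\mathbf p}\langle v|P(\mathbf p)|v\rangle^2\le C_k\min(g+1,N)^k .$$

*Proof.* Let $V$ be the set of system qubits touched by a two-qubit gate, so $|V|\le2g$. Then $v$ is the product of a vector on $V$ and single-qubit vectors on all other qubits. Write $\langle\cdot\rangle$ for expectations in $v$.

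For $p\in B_i\setminus V$, let $w_i(p)$ be the squared expectation of the restriction of $Q_i(p)$ to $B_i\setminus V$. List the qubits of $B_i\setminus V$ as $q_1,q_2,\dots$, starting from the end at which the $Z$'s lie. Put $\zeta_j=\langle Z_{q_j}\rangle^2$. Since $\langle X_{q_j}\rangle^2\le1-\zeta_j$,
$$\sum_jw_i(q_j)\le\sum_j(1-\zeta_j)\prod_{l<j}\zeta_l\le1 .\tag{1}$$

Group the test strings by the set $J=\{i:p_i\notin V\}$. Within a group,
$$\langle P(\mathbf p)\rangle^2\le\big\langle P(\mathbf p)|_V\big\rangle^2\prod_{i\in J}w_i(p_i).$$
Fix $p_i$ for $i\in J$, and let every other $p_i$ range over $B_i\cap V$. All clashes between the resulting strings occur inside $V$. So two restrictions $P(\mathbf p)|_V$ anticommute exactly when their indices differ in an odd number of coordinates.

By Lemma 6 in Appendix A, their squared expectations sum to at most $2^{4k^2}m^k$, where $m=\min(2g+1,N)$. Now sum over the fixed coordinates using (1), and then over the $4^k$ sets $J$. ∎

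### 7.2 Gate Count

**Theorem 4.** *Let $0\le g\le N$. The least number of settings with at most $g$ two-qubit gates each that measure all of $\mathcal M_k$ is*
$$\Theta_k\!\left(\frac{N^{2k}}{(g+1)^k}\right).$$
*For $g\geq N$ it is $\Theta_k(N^k)$. Bell layers attain these bounds. The lower bounds allow any depth, arbitrary gates, ancillas and weights.*

*Proof.* Every test string measured by a setting contributes 1 to the sum in Lemma 5. So the cost is at least $M^{2k}/(C_k\min(g+1,N)^k)$.

For the upper bound, if $g<k$, measure each string separately. If $g\ge N$, use Theorem 1.

Otherwise, put $b=\lfloor g/k\rfloor\ge g/2k$. Divide the modes into at most $2N/b$ blocks of at most $b$ consecutive modes. The set $S\cup D$ of any pattern lies in at most $2k$ blocks.

For each choice of at most $2k$ blocks, run Algorithm 1 on their union and leave all other qubits unmatched. The diagrams remain non-crossing on the full line, so Lemma 1 applies. Each has at most $kb\le g$ arcs. Their number is at most
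$$(2N/b)^{2k}\,(240k^3b)^k=O_k(N^{2k}/g^k).\qquad∎$$

Theorem 1 is thus optimal in three respects at once. It has the optimal order of settings. Any scheme with $O(N^k)$ settings needs a circuit with $\Omega(N)$ two-qubit gates. With no entangling layer, $\Omega(N^{2k})$ settings are needed.

### 7.3 Connectivity

Our layers join distant qubits. Without ancillas, this cannot be avoided.

**Theorem 5.** *Consider ancilla-free settings of depth $d$ with nearest-neighbor gates. They need $\Omega_k(N^{2k})$ settings to measure $\mathcal M_k$ in both of the following cases:*

- *the qubits lie on a line in JW order, and $d<M/4$;*
- *the qubits fill a $\sqrt N\times\sqrt N$ grid row by row, and $d<M/(4\sqrt N)-1/2$.*

*Proof.* Let $B_i'$ be the first $\lfloor M/2\rfloor$ qubits of $B_i$. In both cases, these intervals are at pairwise distance greater than $2d$. We show that a setting $U$ measures at most one test string with all $p_i\in B_i'$.

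Suppose it measures $P(\mathbf p)$ and $P(\mathbf p')$. Put $G_i=Q_i(p_i)Q_i(p_i')$, which is supported in $B_i'$. The operator
$$UP(\mathbf p)P(\mathbf p')U^\dagger=\prod_iUG_iU^\dagger$$
is diagonal. Its factors have disjoint supports, because each lies within distance $d$ of its $B_i'$.

A tensor product of nonzero operators is diagonal only if every factor is diagonal. Hence each $G_i$ commutes with $P(\mathbf p)$. But $G_i$ anticommutes with $P(\mathbf p)$ whenever $p_i\ne p_i'$. Therefore $\mathbf p=\mathbf p'$. ∎

Conversely, ordinary SWAP routing implements any Bell layer in depth $O(N)$ on a line and $O(\sqrt N)$ on a grid [21]. These depths, which are also those of [3] and [7], are therefore of optimal order.

## 8 Statistics of Simultaneous Measurement

Theorem 4 assumes that strings are measured exactly. Shadows and noisy joint measurements do not satisfy this assumption, but they obey the same trade-off.

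**Theorem 6.** *Let $0\le g\le N$ and $0<\epsilon\le1/4$. Consider protocols that measure copies of an unknown state one at a time. Each setting has at most $g$ two-qubit gates and may depend on earlier outcomes. To estimate every string in $\mathcal M_k$ within $\epsilon$, with probability at least $2/3$,*
$$\Omega_k\!\left(\frac{N^{2k}}{(g+1)^k\epsilon^2}\right)\ \text{copies are necessary, and}\quad O_k\!\left(\frac{N^{2k}\log N}{(g+1)^k\epsilon^2}\right)\ \text{suffice.}$$

*Proof.* For the upper bound, repeat each setting of Theorem 4 $O_k(\epsilon^{-2}\log N)$ times. Apply Hoeffding's inequality and a union bound.

For the lower bound, we combine Lemma 5 with the likelihood-ratio argument of Chen, Cotler, Huang and Li [20]. Compare the state $I/2^N$ with $(I+3\epsilon sP)/2^N$, where the test string $P$ and the sign $s$ are uniformly random. A successful protocol distinguishes the two cases. So the distributions of its transcripts have total variation distance at least $1/3$.

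Suppose the protocol uses $R$ copies. Fix a transcript with normalized outcome vectors $v_1,\dots,v_R$, and put $e_t(P)=\langle v_t|P|v_t\rangle$. By Lemma 5,
$$\mathbb E_P\,e_t(P)^2\le\delta:=C_k(g+1)^k/M^{2k}.$$
By Jensen's inequality, and since $\ln(1-x)\ge-2x$ on $[0,9/16]$, the likelihood ratio of the transcript satisfies
$$\mathbb E_{P,s}\prod_t\big(1+3\epsilon s\,e_t(P)\big)\ \ge\ \exp\Big(\tfrac12\sum_t\mathbb E_P\ln\big(1-9\epsilon^2e_t(P)^2\big)\Big)\ \ge\ 1-9\epsilon^2R\delta .$$
This holds for every transcript, so the total variation distance is at most $9\epsilon^2R\delta$. Hence $R\ge1/(27\epsilon^2\delta)$. ∎

## 9 Conclusion

For JW-encoded $k$-body operators, $g\le N$ entangling gates reduce the number of measurement settings by a factor $\Theta_k((g+1)^k)$. One parallel layer of CNOTs achieves the whole reduction, and deeper circuits improve only the constant. For molecular Hamiltonians, our randomized one-layer schedule uses asymptotically 25% more preparations than the linear-depth partition of [4].

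The results are analytic, and we have not benchmarked them. The one-layer circuits need long-range gates or qubit transport, as Theorem 5 shows is necessary. We have not determined the best one-layer constant for $\mathcal M_2$, which lies between $4/3$ and $11/3$. We also leave open whether the logarithms in Theorem 2 are needed.

## Appendix A: An Uncertainty Bound

Bounds of this order for Majorana operators are known through the Lovász theta function [18, 19]. We give a short proof of the form we use.

**Lemma 6.** *Let Hermitian Pauli strings $P_a$ be indexed by $E_1\times\dots\times E_r$, where $|E_i|\le m$ and $m\ge1$. Suppose $P_a$ and $P_b$ anticommute whenever $a$ and $b$ differ in an odd number of coordinates. Then in every state,*
$$\sum_a\langle P_a\rangle^2\le\theta_r:=2^{r^2}m^{\lfloor r/2\rfloor}.$$

*Proof.* The matrix $G_{ab}=\mathrm{Re}\langle P_aP_b\rangle$ is positive semidefinite and has unit diagonal. It vanishes when $a,b$ differ in an odd number of coordinates. We show by induction on $r$ that any such matrix satisfies $x^TGx\le\theta_r\|x\|^2$ for real $x$. The case $r=0$ is trivial.

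For a set $J$ of coordinates and an assignment $c$ to them, let $x_{J,c}$ be $x$ with all entries outside $\{a:a_J=c\}$ set to zero. The corresponding principal submatrix of $G$ is of the same kind, with $r-|J|$ coordinates.

If $r$ is even, the Cauchy-Schwarz inequality gives
$$x^TGx\le m\sum_cx_{\{1\},c}^TGx_{\{1\},c}\le m\,\theta_{r-1}\|x\|^2\le\theta_r\|x\|^2 .$$

If $r$ is odd, then $G_{ab}=0$ unless $a$ and $b$ agree in some coordinate. Inclusion-exclusion gives
$$x^TGx=\sum_{J\ne\emptyset}(-1)^{|J|+1}\sum_cx_{J,c}^TGx_{J,c}.$$
The terms with $|J|$ even are nonpositive. The $2^{r-1}$ terms with $|J|$ odd sum to at most $2^{r-1}\theta_{r-1}\|x\|^2\le\theta_r\|x\|^2$. This completes the induction.

Finally, take $x_a=\langle P_a\rangle$ and $H=\sum_ax_aP_a$. Then
$$\|x\|^4=\langle H\rangle^2\le\langle H^2\rangle=x^TGx\le\theta_r\|x\|^2 .\qquad∎$$
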